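# Can Any Procedure Escape the Cherry-Picking Trap?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A responder who cannot always evaluate proposals may reject good ones for fear that they were cherry-picked. Ali, Mihm, and Siga (2026) establish this for take-it-or-leave-it offers. I characterize what can be achieved, when the proposer has many options, by any procedure without transfers, including menus, repeated offers, and mediation. In standard bargaining problems, efficiency is attainable if and only if the responder is informed with probability at least an explicit threshold. If she is unsure of the order of magnitude of the proposer's options, no procedure beats the take-it-or-leave-it bound on agreement. For a responder who can evaluate nothing, I find the exactly optimal procedure in a family that contains the leading example: the proposer fills a fixed number of slots, and one slot is drawn by lot.

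## 1. Introduction

When a decision maker distrusts the expert who drafts her options, the usual response is to change the procedure. Boards ask for alternatives, legislatures send bills back for revision, and negotiators call in mediators. Each remedy presumes that the distrust comes from the rules of the game, so that better rules can remove it.

Ali, Mihm, and Siga (2026), henceforth AMS, explain where such distrust comes from. A proposer privately observes a basket of viable policies and offers one. The responder can evaluate it only with probability $\lambda$. She often rejects Pareto improvements because she suspects that the offer was selected at her expense. AMS also study several remedies, and find that a broad menu restores agreement when the size of the basket is known. Their analysis leaves two questions open. Is the trap a defect of one game, or a constraint on all games? And where procedure can help, which procedure is best?

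I allow every protocol that uses no transfers and preserves the responder's veto. Theorem 1 gives three conditions that every equilibrium of every protocol satisfies. In large baskets they are also sufficient, uniformly over beliefs about the basket's size. The central condition comes from one deviation: the proposer can act out the behavior of someone with a different basket while substituting his own favorites for that person's policies.

Two impossibility results follow. First, in standard bargaining problems, some protocol approaches efficiency if and only if the odds of an informed responder are at least the proposer's proportional gain from cherry-picking (Theorem 2). Below this threshold, inefficiency persists even if the size of the basket is common knowledge. Second, the bound that AMS derive on agreement in their game extends to all protocols, across payoff environments, exactly when the responder is unsure of the basket's order of magnitude (Theorem 3). Patience and competition then do not help either.

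Between knowing the basket's size and knowing almost nothing about it lies a screening problem in which even the dimension of the proposer's type is private. Theorem 4 solves it exactly, for finite baskets and an uninformed responder, in a family containing the leading example of AMS. The optimal protocol is a *slot lottery*. The proposer places distinct policies in $N$ slots, one slot is drawn, and an empty slot means the status quo.

Section 2 gives an example and Section 3 the model. Section 4 states the main results, Section 5 extends them, and Section 6 discusses earlier work. Proofs are in the Appendix.

## 2. An Example

Take the payoffs in the leading example of AMS. A policy $x$ is a unit exponential draw, worth $x$ to the proposer and $2-x$ to the responder. Suppose that the responder is never informed and believes the number of policies, $K$, to be uniform on $\{1,\dots,15\}$.

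With a single offer, the proposer's favorite has mean $2.54$, so she rejects it. She could instead demand a menu of $n$ policies and pick one blindly. But a short menu invites selection, and a long one is often impossible to supply. The best choice of $n$ gives her $0.36$.

Now give the proposer ten slots and let him leave some empty. If $K\le 10$, he submits everything, and a policy is drawn with probability $K/10$. If $K>10$, he submits his ten favorites. The parties agree with probability $0.7$, the responder obtains $0.62$, and the proposer obtains $0.78$. By Theorem 4, no protocol gives her more. Reducing the number of slots moves along the second-best frontier: with three slots, he obtains $1.72$ and she obtains $0.15$.

The lottery works because ten is about the right number. Suppose instead that $\Pr(K=k)$ is proportional to $1/k$ on $\{1,\dots,d\}$, with $d$ large. Any number of slots is then almost certainly far too large or far too small. One might hope to repair this by eliciting $K$. Lemma 1 below implies that this cannot work: as $d\to\infty$, the probability of agreement vanishes under every protocol.

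## 3. Model

**Policies and Payoffs:** The environment is that of AMS. The basket's size $K\geq1$ has distribution $\psi$ with finite mean. Its policies are independent draws from an atomless, full-support distribution $\phi$ on a connected subset $\mathcal X$ of a Polish space. Only the proposer observes the basket.

Policy $x$ gives the proposer $u(x)\ge0$ and the responder $v(x)$, and the status quo gives both zero. The functions $u$ and $v$ are continuous and integrable, and their level sets are null. The regions $\mathcal X^+=\{v>0\}$ and $\mathcal X^-=\{v<0\}$ have positive measure. The responder privately knows whether she is *informed*, an independent event of probability $\lambda\in[0,1)$. Following AMS, write
$$\pi_P^*=\sup_{\mathcal X}u,\qquad \pi_P^+=\sup_{\mathcal X^+}u,\qquad t_\infty=\frac{\pi_P^*-\pi_P^+}{\pi_P^+},\qquad \mathcal O_\lambda=\frac{\lambda}{1-\lambda}.$$
Along a sequence $(\psi_d)$, the basket *grows large* if $K\to\infty$ in probability.

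**Protocols and Strategies:** A *protocol* is an extensive form, of finite or infinite length, run by a mediator who can randomize and communicate privately with each player. It obeys three rules.

1. Besides sending messages, the proposer may *table* policies from his basket, each at most once. He may always decline to table more.
2. The mediator knows tabled policies only by labels. It observes neither their characteristics, nor the rest of the basket, nor the responder's type. It may show tabled policies to the responder, who sees their characteristics if and only if she is informed.
3. A policy is enacted only if it is shown to the responder and she ratifies it, which ends the game. After a refusal, play may continue.

Discounting at a common rate is included, since it is equivalent to random termination. As in the baseline model of AMS, *equilibrium* means Bayes–Nash equilibrium in measurable strategies. The impossibility results therefore also apply to every refinement.

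Let $\Pi_P$ and $\Pi_R$ denote ex ante payoffs, and let $\alpha$ be the probability of agreement conditional on the responder being uninformed.

## 4. What Procedure Can Achieve

### 4.1 Attainable Outcomes

A *plan* specifies, for each $k\in\operatorname{supp}\psi$, two nonnegative functions $f_k$ and $g_k$ on $\mathcal X$, each with $\phi$-integral at most one. They are the densities of the enacted policy given $K=k$, when the responder is uninformed and informed, respectively. Every strategy profile induces a plan, because the law of the enacted policy is at most $k\phi$. Define
$$\alpha_k=\int f_k\,d\phi,\qquad U_k=\int\big(\lambda g_k+(1-\lambda)f_k\big)u\,d\phi .$$

Let $q(z)$ be the value that $u$ exceeds with probability $z$. For $n\le k$, put
$$q_{n,k}(z)=\mathbb E\,[q(zY_{n,k})],$$
where $Y_{n,k}\sim\mathrm{Beta}(n+1,k-n)$ for $n<k$, and $Y_{k,k}=1$. In large baskets, $q_{n,k}(z)$ is roughly $q(zn/k)$. Finally, let $f^*$ be the *decreasing rearrangement* of $f$: the nonincreasing function on $[0,1]$ that has the same distribution as $f$.

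**Definition 1.** A plan is *admissible* if, for all $n\le k$ in $\operatorname{supp}\psi$,
$$U_k\ge U_n, \tag{C}$$
$$U_k\ge(1-\lambda)\int_0^1 f_n^*(z)\,q_{n,k}(z)\,dz, \tag{S}$$
and, writing $v_+=\max\{v,0\}$,
$$g_k=0\text{ a.e. on }\mathcal X^-,\qquad \mathbb E\!\int f_Kv\,d\phi\ge0,\qquad \mathbb E\!\int g_Kv\,d\phi\ge\mathbb E\!\int f_Kv_+\,d\phi. \tag{R}$$

Condition (C) deters the proposer from concealing policies, and (S) deters him from substituting them. Condition (R) says that the responder respects her own veto and does not gain by feigning ignorance.

**Theorem 1.** *Fix $\lambda\in(0,1)$.*

*(a) Every equilibrium of every protocol induces an admissible plan.*

*(b) Suppose payoffs are bounded. For every $\varepsilon>0$, there are $n_0$ and $\delta>0$ such that the following holds for every $\psi$ with $\Pr(K<n_0)\le\delta$. Given any admissible plan, some protocol has an equilibrium in which $\Pi_P$, $\Pi_R$, and $\alpha$ are each within $\varepsilon$ of their values under the plan.*

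The rearrangement in (S) captures the main force. A mediator who cannot read policies can enforce how widely probability is spread, but not where it lands. A plan that aims precisely at good policies therefore lets the proposer aim equally precisely at his favorites.

### 4.2 Proof Sketch for Theorem 1

For necessity, a proposer with $k$ policies invents a basket of size $n$ and follows its equilibrium strategy. He tables his $n$ favorites in place of the invented policies, assigning the best to the roles most likely to be enacted. The uninformed responder cannot detect this, which gives (S).

For sufficiency, one round of submissions is enough. The proposer tables policies and names two lotteries over them, one for each type of responder. The mediator requires the lottery for the uninformed type to be sufficiently spread out. The informed type checks that the proposer's total expected payoff is below a ceiling that rises with the number of policies tabled, and refuses otherwise. This refusal occurs only off the equilibrium path. Condition (S) ensures that respecting the ceiling is better than exploiting the uninformed type alone.

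### 4.3 When the Trap Is Inescapable

Let $Z$ be the closed convex hull of the origin and all pairs $(u(x),v(x))$. Call its Pareto-optimal points the *frontier*.

**Assumption 1.** Payoffs are bounded, $\pi_P^+<\pi_P^*$, and every frontier point is a limit of payoff pairs of policies.

The last requirement says that lotteries do not expand the frontier. It holds in bargaining over a convex utility set and in veto bargaining with quadratic losses.

**Theorem 2.** *Suppose Assumption 1 holds, $\lambda\in(0,1)$, and $(u,v)$ lies on any given straight line with probability zero. Let the basket grow large. A frontier point $z$ with $z_R\ge0$ is a limit of equilibrium payoffs of some sequence of protocols if and only if*
$$z_P\ge(1-\lambda)\pi_P^*.$$
*Hence efficiency is attainable in the limit if and only if $\mathcal O_\lambda\ge t_\infty$. If $\mathcal O_\lambda<t_\infty$, equilibrium payoffs are bounded away from the frontier, uniformly over all protocols and all $\psi$.*

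The condition on lines holds whenever payoffs have a joint density, and in quadratic veto bargaining. It excludes the example of Section 2, where every agreement is efficient. When the condition holds, a broad menu may secure agreement, but only by enacting inferior policies.

Whether even agreement can be secured depends on what the responder knows about $K$. For an integer $M\geq2$, let
$$Q_M=\sup_{s>0}\Pr(s\le K<Ms),$$
and let $e_M$ be the expected maximum of $u$ over $M$ draws. The next bound needs neither Assumption 1 nor large baskets.

**Lemma 1.** *For every $\lambda\in[0,1)$ and every $M$, every equilibrium of every protocol satisfies*
$$\alpha\le\frac{\Pi_P}{(1-\lambda)e_M}+Q_M .$$

**Definition 2.** The basket's size is *diffuse* along $(\psi_d)$ if $Q_2\to0$.

Diffuseness implies that $Q_M\to0$ for each $M$, and hence that the basket grows large. The second prior in Section 2 is diffuse. There $\Pi_R\geq0$ gives $\Pi_P\le2\alpha$, and $e_M\to\infty$, so Lemma 1 forces $\alpha\to0$.

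**Theorem 3.** *Let $\bar\alpha_d(\lambda)$ be the supremum of $\alpha$ over all protocols and equilibria under $\psi_d$.*

*(a) If the size is diffuse, Assumption 1 holds, and $\lambda\in(0,1)$, then*
$$\bar\alpha_d(\lambda)\to\min\{\mathcal O_\lambda/t_\infty,\,1\}.$$
*Moreover, consider the payoff pairs $(\lambda+(1-\lambda)a)z$, where $a\in[0,1]$, $z$ is a frontier point with $z_R\ge0$, and*
$$(\lambda+(1-\lambda)a)z_P\ge(1-\lambda)a\pi_P^*. \tag{O}$$
*Each such pair is a limit of equilibrium payoffs, and every limit of equilibrium payoffs is weakly dominated by one of them.*

*(b) If the size is not diffuse, there are a payoff environment satisfying Assumption 1 and a $\delta>0$ such that $\limsup_d\bar\alpha_d(\lambda)\ge\delta$ for every $\lambda$. The bound in (a) then fails for small $\lambda$.*

The ratio $\mathcal O_\lambda/t_\infty$ is the bound that AMS (Theorem 2) obtain for a single offer. Constraint (O) is the one in their responder-commitment benchmark. Under diffuse beliefs, both turn out to bind every procedure. In a dynamic protocol, $\alpha$ is the discounted probability of agreement. Thus, if $\mathcal O_\lambda<t_\infty$, impasse or costly delay persists however frequently offers can be made.

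### 4.4 The Optimal Protocol

I now fix $\psi$ and ask what procedure alone can do when $\lambda=0$.

**Assumption 2.** The distribution $F$ of $u$ has lower endpoint zero and satisfies $(1-F(u))/F'(u)=1-\xi+\xi u$ for some $\xi<1$. Moreover, $\mathbb E[v\mid u]=c-u$ for some $c>1$.

This is the generalized Pareto family, normalized to have mean one. It contains the exponential distribution ($\xi=0$), the uniform ($\xi=-1$), and power tails ($\xi>0$). The responder's payoff may contain arbitrary noise around the linear trade-off.

Let $\rho_k=\prod_{j=1}^k j/(j-\xi)$. Call $\psi$ *regular* if
$$r_k=\frac{(k-\xi)\,\psi(k)\rho_k}{\sum_{j\ge k}\psi(j)\rho_j}$$
is nondecreasing wherever it is defined. For exponential payoffs, $r_k=k\psi(k)/\Pr(K\ge k)$. When $\xi\ge-1$, every log-concave $\psi$ is regular (Appendix A.4). This covers point masses and the uniform, binomial, Poisson, and geometric laws restricted to $K\geq1$.

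In the *$N$-slot lottery*, the proposer places at most $N$ distinct policies in $N$ slots. One slot is drawn uniformly. If it is filled, its policy goes to the responder for ratification. She learns nothing else.

**Theorem 4.** *Suppose Assumption 2 holds and $\psi$ is regular. For $\gamma>1$, let $N(\gamma)$ be the least $N\geq1$ such that*
$$\frac{\gamma-1}{N}\,\mathbb E\big[K\mathbf 1_{K\le N}\big]\ \ge\ \frac{1}{\rho_N}\,\mathbb E\big[\rho_K\mathbf 1_{K>N}\big].$$

*(a) If $\lambda=0$, the $N(c)$-slot lottery has an equilibrium that maximizes the responder's payoff over all protocols and equilibria.*

*(b) If $\lambda=0$, every equilibrium of every protocol is weakly Pareto dominated by an equilibrium of a slot lottery in which $N$ is drawn from at most two values and told only to the proposer.*

*(c) Every limit of equilibrium payoffs as $\lambda\to0$, under any sequence of protocols, is dominated as in (b). Conversely, a slot lottery with $\Pi_R>0$ at $\lambda=0$ has equilibria whose payoffs converge to its $\lambda=0$ payoffs.*

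A general protocol could elicit how strongly the proposer prefers one policy to another, by offering him more concentrated lotteries at lower odds of enactment. Theorem 4 shows that nothing is gained by doing so. It suffices to cap the probability of each policy at $1/N$. Raising $N$ sacrifices agreement in small baskets and reduces selection in large ones, and the formula for $N(c)$ balances these effects. The upper bound in (a) never uses the responder's incentives, so commitment power would not help her.

## 5. Extensions

### 5.1 Competition and Duplicates

Rival proposers might be expected to discipline one another. In the other direction, a proposer might defeat a counting requirement by submitting cosmetic variants of one policy.

**Proposition 1.** *Suppose Assumption 1 holds. Then $\limsup_d\bar\alpha_d(\lambda)\le\mathcal O_\lambda/t_\infty$ in each of the following variants.*

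*(a) There is a fixed number of proposers with independent baskets of diffuse size. None can evaluate a rival's policies, and each is paid only if his own policy is enacted.*

*(b) The basket grows large, and the proposer can table one policy under several labels.*

### 5.2 Shortlists Beyond the Linear Case

Drawing uniformly from a shortlist remains optimal in large baskets well beyond Assumption 2, and without regularity of $\psi$. In a *shortlist lottery*, a proposer who tables $n$ policies marks $N_n$ of them. With a probability depending only on $n$, one marked policy is drawn uniformly for ratification.

**Proposition 2.** *Suppose $\lambda=0$, payoffs are bounded, $\mathbb E[v\mid u]$ is continuous and concave in $u$, and $(1-F)/F'$ is differentiable and convex. Let the basket grow large and fix $\varepsilon>0$. For all large $d$, and every equilibrium of any protocol with $\Pi_R\ge\varepsilon$, some shortlist lottery has an equilibrium giving each player $i$ at least $\Pi_i-\varepsilon$.*

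## 6. Discussion and Related Literature

A responder can discipline a proposer by reading his proposals or by counting them. Counting can secure agreement, but only if she knows roughly how many options he has and can tell them apart. Efficiency generally requires reading. This supports the emphasis of AMS on educating the responder: below the threshold in Theorem 2, no change of procedure substitutes for expertise. I do not solve for the exact optimum in finite baskets at a fixed $\lambda\in(0,1)$; there, Theorem 1 gives necessary conditions that become sufficient as the basket grows.

The environment, the temptation ratio, and the idea that menus limit selection are due to AMS. The step from one game to all mechanisms follows the example of Myerson and Satterthwaite (1983) for bilateral trade and Samuelson (1984) for the lemons problem.

In the literature on project choice, the principal can evaluate whatever is proposed (Armstrong and Vickers, 2010; Guo and Shmaya, 2023; Gan and Li, 2026). Concealment is then the only concern, and (C) is the analogue of the monotone promised utility in Gan and Li. Condition (S) arises because evaluation can fail. Mylovanov and Zapechelnyuk (2017) obtain random shortlisting from a different friction, ex post verification of competing applicants with limited penalties.

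Rankings and quotas discipline biased experts in Chakraborty and Harbaugh (2007), Jackson and Sonnenschein (2007), and Frankel (2014), where the number of items is known. Uncertainty about the amount of hidden evidence is central to Gao (2026). Appointment from lists is studied by Barberà and Coelho (2010). The slot lottery resembles the quantilizer of Taylor (2016), who derives a cap on probabilities from a worst-case constraint on harm. Here the cap comes from incentive constraints. The proof of Theorem 4 uses the information-rent calculation of Myerson (1981), applied to one policy at a time.

## References

Ali, S. N., M. Mihm, and L. Siga (2026): "The Cherry-Picking Trap," arXiv:2611.14983.

Armstrong, M. and J. Vickers (2010): "A Model of Delegated Project Choice," *Econometrica*, 78, 213–244.

Barberà, S. and D. Coelho (2010): "On the Rule of k Names," *Games and Economic Behavior*, 70, 44–61.

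Chakraborty, A. and R. Harbaugh (2007): "Comparative Cheap Talk," *Journal of Economic Theory*, 132, 70–94.

Frankel, A. (2014): "Aligned Delegation," *American Economic Review*, 104, 66–83.

Gan, T. and Y. Li (2026): "Screening for Choice Sets," arXiv:2601.15580.

Gao, Y. (2026): "Inference from Selectively Disclosed Data," arXiv:2204.07191.

Guo, Y. and E. Shmaya (2023): "Regret-Minimizing Project Choice," *Econometrica*, 91, 1567–1593.

Jackson, M. O. and H. F. Sonnenschein (2007): "Overcoming Incentive Constraints by Linking Decisions," *Econometrica*, 75, 241–257.

Myerson, R. B. (1981): "Optimal Auction Design," *Mathematics of Operations Research*, 6, 58–73.

Myerson, R. B. and M. A. Satterthwaite (1983): "Efficient Mechanisms for Bilateral Trading," *Journal of Economic Theory*, 29, 265–281.

Mylovanov, T. and A. Zapechelnyuk (2017): "Optimal Allocation with Ex Post Verification and Limited Penalties," *American Economic Review*, 107, 2666–2694.

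Samuelson, W. (1984): "Bargaining under Asymmetric Information," *Econometrica*, 52, 995–1005.

Taylor, J. (2016): "Quantilizers: A Safer Alternative to Maximizers for Limited Optimization," *AAAI Workshop on AI, Ethics, and Society*.

## A. Appendix

### A.1 Preliminaries

The distribution $F$ of $u$ is continuous and strictly increasing on an interval. A policy's *rank* $1-F(u(x))$ is therefore uniform, and $q$ is continuous.

When payoffs are bounded, I normalize $u\le1$ and $|v|\le1$. Then $q$ is uniformly continuous. Since $Y_{n,k}$ has mean $(n+1)/(k+1)$ and variance at most $1/(4k)$,
$$\sup_{k\ge n}\ \sup_z\,|q_{n,k}(z)-q(zn/k)|\to0\quad\text{as }n\to\infty. \tag{1}$$

Rearrangements satisfy
$$\int_0^bf^*=\max\Big\{\int f\chi\,d\phi:\ 0\le\chi\le1,\ \int\chi\,d\phi=b\Big\}.$$
A nonnegative nonincreasing function $\omega$ is a mixture of indicators of intervals $[0,b]$. Hence $\int f^*\omega$ is convex in $f$, and does not increase when $f$ is replaced by a conditional expectation of $f$.

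For a vector $p$, let $p_{(i)}$ be its $i$th largest entry. A *sublottery* is a nonnegative vector whose entries sum to at most one. The remaining probability goes to the status quo.

### A.2 Proof of Theorem 1

**Part (a).** A proposer with $k$ policies can keep $n$ at random and play as if they were his basket. This yields $U_n$, which proves (C).

For (S), choose a joint law of $(x,z)$ with $x\sim\phi$, $z$ uniform, and $f_n(x)=f_n^*(z)$ almost surely. One obtains it by ranking $x$ according to $f_n(x)$ and breaking ties at random.

Give the proposer $k$ policies. Let $Y$ be the $(n+1)$th smallest of their ranks, with $Y=1$ if $k=n$. Then $Y$ has the law of $Y_{n,k}$. Listed in random order, his $n$ favorites have ranks $z_1Y,\dots,z_nY$, where the $z_i$ are independent, uniform, and independent of $Y$.

He independently draws each $x_i'$ from the conditional law of $x$ given $z=z_i$. The invented basket $B'=\{x_1',\dots,x_n'\}$ consists of independent draws from $\phi$. He plays its equilibrium strategy, tabling the real policy of rank $z_iY$ whenever that strategy tables $x_i'$.

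Against the uninformed responder, this real policy is enacted with the probability $p_i(B')$ that $x_i'$ would have had. The other invented policies are independent of $(x_i',z_i,Y)$, so
$$\mathbb E[p_i(B')\mid x_i',z_i,Y]=f_n(x_i')/n=f_n^*(z_i)/n.$$
His payoff against her is thus $\mathbb E[f_n^*(z_1)q(z_1Y)]$. His payoff against the informed responder is nonnegative. This proves (S). The proofs of (C) and (S) also apply when $\lambda=0$.

For (R), the informed responder could refuse any harmful policy that she was to ratify, and refuse everything afterward. Hence $g_k=0$ a.e. on $\mathcal X^-$. She could also imitate the uninformed type with the same modification, which gives the last inequality. The uninformed responder could refuse everything, which gives the middle one.

**Part (b).** I attain the plan to within $3\varepsilon$, for $\varepsilon<1$.

*Step 1: Creating slack.* Let $g^\circ=\mathbf 1_{\mathcal X^+}/\phi(\mathcal X^+)$, with mean payoffs $u^\circ,v^\circ>0$, and let $\theta=\lambda u^\circ/2$. Consider the constant plan $g_k=g^\circ$, $f_k=\theta g^\circ$. It is admissible, and it satisfies (S) and both inequalities in (R) with slack at least $\theta v^\circ$.

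Mix it into the given plan with weight $\varepsilon$. Outcomes move by at most $2\varepsilon$. By convexity, the new plan is admissible with slack $s=\varepsilon\theta v^\circ$ in those inequalities. In particular, $U_k\ge s$. I work with this plan from now on. Choose $\eta>0$ such that
$$\eta':=5\eta+6\eta/s\le s/4.$$

*Step 2: Typical baskets.* Partition $\mathcal X$, up to a null set, into finitely many cells $A_\ell$ of positive measure. Choose them so that, on each cell, $u$ and $v$ vary by at most $\eta$ and $v$ has constant sign. Let $m_\ell(k)=\lfloor(1-\eta)k\phi(A_\ell)\rfloor$. Call a basket of size $k\ge n_0$ *typical* if

- it has at least $m_\ell(k)$ policies in each cell $A_\ell$; and
- its proposer payoffs satisfy $u_{(i)}\le q(i/k)+\eta$ for all $i$.

Take $n_0\ge1/\eta$ so large that, for all sizes $k\geq n_0$, we have $m_\ell(k)\ge(1-2\eta)k\phi(A_\ell)$ and the basket is typical with probability at least $1-\eta/2$. The law of large numbers and the Glivenko–Cantelli theorem permit this. Also require the error in (1) to be at most $\eta$ for $n\ge n_0$. Set $\delta=\eta/2$. These choices depend on neither $\psi$ nor the plan, and the basket is atypical with probability at most $\eta$.

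*Step 3: The protocol.* Let $L_k=U_k-3\eta$, which is nondecreasing by (C). Let $P_n$ be the set of sublotteries $p$ on $n$ labels such that
$$(1-\lambda)\sum_ip_{(i)}q(i/k)\le L_k-\eta\quad\text{for all }k\ge n\text{ in }\operatorname{supp}\psi. \tag{2}$$

The responder privately declares her type. The proposer tables $n\in\operatorname{supp}\psi$ policies, marks one, and names sublotteries $p\in P_n$ and $r$ on them. Any other submission yields the status quo.

If she declared herself uninformed, a policy is drawn from $p$ for ratification, and she learns nothing else. If she declared herself informed, she is shown the tabled policies in random order and must identify the marked one. Failure yields the status quo. After success, she is told $p$ and $r$, and a policy is drawn from $r$ for ratification. A refusal ends the game.

Her strategy is to declare truthfully and, if uninformed, to ratify. If informed, she points to the tabled policy with the highest $u$. She then ratifies if and only if the drawn policy has $v>0$ and
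$$\lambda\,r\cdot u+(1-\lambda)\,p\cdot u\le L_n. \tag{3}$$

*Step 4: The proposer's reply.* Take a typical basket of size $k$. A submission satisfying (3) yields at most $L_n\le L_k$. One violating (3) yields $(1-\lambda)p\cdot u$, which is at most $L_k$ by (2). I now exhibit a submission that yields exactly $L_k$.

He tables everything, marks his favorite, and selects $m_\ell(k)$ policies from each cell. Let $\bar f_k$ and $\bar g_k$ be the cell averages of $f_k$ and $g_k$. Give each selected policy $x$ the weights $p^\circ(x)=\bar f_k(x)/k$ and $r^\circ(x)=\bar g_k(x)/k$. Each cell receives between $1-2\eta$ and $1$ times its mass under the plan. So these are sublotteries, and for $w\in\{1,u,v,v_+\}$,
$$\Big|p^\circ\!\cdot w-\int f_kw\,d\phi\Big|\le3\eta,\qquad \Big|r^\circ\!\cdot w-\int g_kw\,d\phi\Big|\le3\eta. \tag{4}$$
Moreover, $r^\circ$ is supported on $\mathcal X^+$.

Since $m_\ell(k)/k\le\phi(A_\ell)$, we have $kp^\circ_{(\lceil kz\rceil)}\le\bar f_k^{\,*}(z)$ almost everywhere. For $j\ge k$ in the support, it follows that
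$$\sum_ip^\circ_{(i)}q(i/j)\le\int\bar f_k^{\,*}(z)q(zk/j)\,dz\le\int f_k^*(z)q(zk/j)\,dz\le\int f_k^*q_{k,j}+\eta.$$
By the slack in (S), $1-\lambda$ times the left side is at most $U_j-s+\eta\le L_j-\eta$. Hence $p^\circ\in P_k$.

By (4), the left side of (3) at $(p^\circ,r^\circ)$ lies in $[U_k-3\eta,U_k+3\eta]$. Scale both sublotteries by a common factor in $[1-6\eta/s,1]$ so that it equals $L_k$. The resulting submission is a best reply.

On atypical baskets, he loses nothing by marking his favorite tabled policy and choosing either $r=0$, or an $r$ supported on $\mathcal X^+$ that satisfies (3). These submissions form a compact set on which his payoff is continuous. Let him use a measurable best reply from this set.

*Step 5: The responder's reply.* Combine (4), the scaling, and the probability of atypical baskets. The expectations of $p\cdot w$ and $r\cdot w$ are then within $\eta'$ of their values under the plan.

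The uninformed responder obtains at least $s-\eta'\ge3s/4$. Refusing gives her zero. Declaring herself informed gives her at most $\mathbb E[1/n]\le2\eta$, because she passes the test with probability $1/n$.

The informed responder benefits from every policy drawn from $r$, and her strategy ratifies all of them on path. Declaring herself uninformed gives her at most
$$\mathbb E[p\cdot v_+]\le\mathbb E[r\cdot v]-s+2\eta'<\mathbb E[r\cdot v].$$
The strategies therefore form an equilibrium. Its outcomes are within $2\varepsilon+\eta'\le3\varepsilon$ of the original plan. ∎

### A.3 Proofs of Lemma 1, Theorems 2 and 3, and Proposition 1

**Proof of Lemma 1.** Take $n,k\in\operatorname{supp}\psi$ with $k\ge Mn$. The integral $\int q_{n,k}$ is the expected average of the best $n$ of $k$ draws. It is at least $e_M$, as one sees by taking the best draw from each of $n$ disjoint groups of size $M$. Both $f_n^*$ and $q_{n,k}$ are nonincreasing, so (S) and Chebyshev's integral inequality give $U_k\ge(1-\lambda)\alpha_ne_M$.

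For each integer $j\geq1$, let $k(j)$ be the least support point at or above $j$, and set
$$H_j=\min\Big\{\frac{U_{k(j)}}{(1-\lambda)e_M},\,1\Big\},$$
with $H_j=1$ if there is no such point. By (C), $H$ is nondecreasing, and we have just shown that $H_{Mn}\ge\alpha_n$. Therefore
$$\alpha\le\mathbb E[H_{MK}]=\mathbb E[H_K]+\sum_{j\ge2}(H_j-H_{j-1})\Pr(K<j\le MK)\le\frac{\Pi_P}{(1-\lambda)e_M}+Q_M.\qquad∎$$

**Lemma 2.** *Under Assumption 1, $\max\{z_P:z\in Z,\ z_R\ge0\}=\pi_P^+$. Suppose also that $\lambda>0$ and the basket grows large. If $(a,z)$ is as in Theorem 3(a), there are protocols and equilibria with $\alpha\to a$ and payoffs converging to $(\lambda+(1-\lambda)a)z$.*

*Proof.* The frontier is the graph of a continuous, strictly decreasing function on a compact interval, and it contains a point with $z_R>0$. Each frontier point with $z_R\ge0$ is thus a limit of frontier points with $z_R>0$. By Assumption 1, it is a limit of payoff pairs of policies in $\mathcal X^+$. This gives the first claim.

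By continuity and full support, there are probability densities $h$ on $\mathcal X^+$ whose mean payoffs are arbitrarily close to $z$. Consider the constant plan $g_k=h$, $f_k=a'h$, where $0\le a'<a$, or $a'=0$ if $a=0$. It satisfies (C) and (R).

The right side of (S) is at most $(1-\lambda)a'\pi_P^*$, so (S) is trivial if $a=0$. If $a>0$, then $z_P>0$ and (O) is strict at $a'$, so (S) holds when the mean payoffs of $h$ are close enough to $z$. Apply Theorem 1(b) along a diagonal sequence with $a'\to a$. ∎

**Proof of Theorem 2.** Sufficiency is Lemma 2 with $a=1$.

For necessity, choose nonnegative weights $(\omega_P,\omega_R)\ne0$ that support $Z$ at $z$. Let $S=\omega\cdot z$, which is positive. For $0<\eta<S$, let
$$A_\eta=\{x:\ \omega_Pu(x)+\omega_Rv(x)\ge S-\eta\}.$$
No outcome has weighted payoff above $S$. So if payoffs converge to $z$, a policy in $A_\eta$ is enacted with probability tending to one. In particular, $\mathbb E\int_{A_\eta}f_K\,d\phi\to1$. Condition (S) with $n=k$ gives
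$$U_k\ge(1-\lambda)\,q(\phi(A_\eta))\int_{A_\eta}f_k\,d\phi .$$
Hence $z_P\ge(1-\lambda)q(\phi(A_\eta))$. Because lines are null, $\phi(A_\eta)\to0$ as $\eta\to0$. Thus $z_P\ge(1-\lambda)\pi_P^*$.

Every equilibrium has $\Pi_R\ge0$. By Lemma 2, some frontier point is therefore attainable exactly when $\pi_P^+\ge(1-\lambda)\pi_P^*$, that is, when $\mathcal O_\lambda\ge t_\infty$. The necessity argument applies to any sequence of size distributions, so compactness of the frontier gives the uniform gap. ∎

**Proof of Theorem 3.** For (a), pass to a subsequence along which $\alpha\to a$ and payoffs converge to $\Pi$. Apply Lemma 1, letting $d\to\infty$ and then $M\to\infty$. This gives
$$\Pi_P\ge(1-\lambda)a\pi_P^*. \tag{5}$$
Agreement has probability at most $\lambda+(1-\lambda)\alpha$. Thus $\Pi=(\lambda+(1-\lambda)a)z'$ for some $z'\in Z$ with $z_R'\ge0$. Any frontier point $z\ge z'$ satisfies (O), by (5). Since $z_P\le\pi_P^+$, (O) implies $a\le\mathcal O_\lambda/t_\infty$. Lemma 2 gives the converses, with $z_P=\pi_P^+$ for the claim about $\bar\alpha_d$.

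For (b), along a subsequence there are $\delta>0$ and integers $N_d$ with $\Pr(N_d\le K<2N_d)\ge\delta$. Let $x$ be uniform on $[0,1]$, with $u=x$, $v=c-x$, and $c\in(3/4,1)$. Use the $N_d$-slot lottery. Let the uninformed responder ratify everything and the informed responder ratify beneficial policies. The proposer then fills as many slots as he can.

If $K<N_d$, he submits everything, so the uninformed responder's expected payoff is positive. If $N_d\le K<2N_d$, even his $N_d$ highest draws have expected average
$$1-\frac{N_d+1}{2(K+1)}\le\frac34.$$
In all cases she loses at most $1-c$. Her payoff from ratifying is therefore at least $\delta(c-3/4)-(1-c)$, which is positive for $c$ near one. This is an equilibrium for every $\lambda$, and it has $\alpha\ge\delta$. ∎

**Proof of Proposition 1.** It suffices to establish (5), since the rest of the argument is unchanged.

For (a), apply Lemma 1 to each proposer, treating his rivals as part of the mediator and counting only enactments of his own policies. Sum the inequalities, and let $\Pi_P$ be the proposers' total payoff. The error term is multiplied by the number of proposers and still vanishes.

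For (b), the proposer can follow his equilibrium strategy while tabling his favorite under every label. Hence
$$\Pi_P\ge(1-\lambda)\big(\alpha\pi_P^*-\mathbb E[\pi_P^*-u_{(1)}]\big),$$
and the expectation vanishes as the basket grows large. ∎

### A.4 Proof of Theorem 4

I first reduce every protocol to a feasible point of one linear program, and then show that a slot lottery solves that program.

Fix the uninformed responder's strategy. Let $C_k\subset\mathbb R_+^k$ be the closure of the set of vectors of enactment probabilities that a proposer with $k$ policies can induce against her. This set does not depend on the policies' characteristics. It is compact, convex, and symmetric under permutations, and it contains $C_{k-1}\times\{0\}$. For $\mathbf u\in\mathbb R^k_+$, define
$$D_k(\mathbf u)=\max_{p\in C_k}p\cdot\mathbf u,\qquad D_0=0.$$

The function $D_k$ is convex, and hence differentiable almost everywhere. When $\lambda=0$, the proposer therefore induces $p=\nabla D_k(\mathbf u)$ almost surely. It follows that
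$$U_k=\mathbb E[D_k],\qquad \alpha_k=\mathbb E\sum_i\partial_iD_k.$$
Use these formulas to define $U_k$ and $\alpha_k$ off the support of $\psi$ as well. Since $p$ depends only on $\mathbf u$, Assumption 2 gives $\Pi_R=\mathbb E[c\alpha_K-U_K]$.

**Lemma 3.** *For all $k\ge1$, we have $0\le\alpha_k\le1$, $\alpha_k\le U_k\le k$, and*
$$R_k:=(k-\xi)U_k-kU_{k-1}-(1-\xi)\alpha_k\ge0.$$
*The $N$-slot lottery, with ratification, has $R_k=0$ and $\alpha_k=\min\{k/N,1\}$ for all $k$. It has $U_k=\alpha_k$ for $k\le N$.*

*Proof.* Let $m$ be the largest total mass of a vector in $C_k$. By symmetry and convexity, $(m/k,\dots,m/k)\in C_k$. Since $u$ has mean one, $U_k\ge m\ge\alpha_k$. Also, $U_k\le\mathbb E\sum_iu_i=k$.

Next, $D_k(0,\mathbf u_{-i})\ge D_{k-1}(\mathbf u_{-i})$. Fubini's theorem gives
$$U_k-U_{k-1}\ \ge\ \mathbb E\int_0^{u_i}\partial_iD_k(t,\mathbf u_{-i})\,dt\ =\ \mathbb E\big[(1-\xi+\xi u_i)\,\partial_iD_k(\mathbf u)\big].$$
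Sum over $i$ and use $\sum_iu_i\partial_iD_k=D_k$ to obtain $R_k\ge0$.

In the slot lottery, $D_k$ is $1/N$ times the sum of the $\min\{k,N\}$ largest coordinates. So $D_k(0,\mathbf u_{-i})=D_{k-1}(\mathbf u_{-i})$, and the stated equalities follow. ∎

**Lemma 4.** *For each $\gamma>1$, the $N(\gamma)$-slot lottery maximizes $\mathbb E[\gamma\alpha_K-U_K]$ over all sequences satisfying the inequalities of Lemma 3.*

*Proof.* Since $\xi<1$, we have $\rho_j/\rho_k\le j/k$ for $j\ge k$. Together with $\mathbb E[K]<\infty$, this shows that $N=N(\gamma)$ is finite.

*Multipliers.* Write $\psi_k=\psi(k)$, and define
$$\Gamma_k^+=\frac{\sum_{j\ge k}\psi_j\rho_j}{(k-\xi)\rho_k},\qquad \Gamma_1^-=0,\qquad \Gamma_{k+1}^-=\frac{\gamma-1}{k(k+1)}\sum_{j\le k}j\psi_j .$$
These satisfy
$$(k+1)\Gamma_{k+1}^+=(k-\xi)\Gamma_k^+-\psi_k,\qquad (k+1)\Gamma_{k+1}^-=(k-1)\Gamma_k^-+(\gamma-1)\psi_k. \tag{6}$$
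By the definition of $N$, we have $\Gamma_k^-<\Gamma_k^+$ for $k\le N$, and $\Gamma_{N+1}^-\ge\Gamma_{N+1}^+$.

Set $\Gamma_k=\Gamma_k^-$ for $k\le N$ and $\Gamma_k=\Gamma_k^+$ for $k>N$. Let
$$a_k=\gamma\psi_k-(1-\xi)\Gamma_k,\qquad b_k=\psi_k-(k-\xi)\Gamma_k+(k+1)\Gamma_{k+1}.$$
Collecting terms gives, for $m\geq N$,
$$\sum_{k\le m}\psi_k(\gamma\alpha_k-U_k)=\sum_{k\le m}\big(a_k\alpha_k-b_kU_k-\Gamma_kR_k\big)+(m+1)\Gamma_{m+1}U_m. \tag{7}$$
The last term is nonnegative and at most $\sum_{j>m}j\psi_j$, so it vanishes as $m\to\infty$. From (6):

- for $k<N$, $a_k=b_k$;
- for $k=N$, $b_N=(N-\xi)(\Gamma_N^+-\Gamma_N^-)\ge0$ and $a_N-b_N=(N+1)(\Gamma_{N+1}^--\Gamma_{N+1}^+)\ge0$;
- for $k>N$, $b_k=0$.

Suppose that every $a_k$ is nonnegative. Then, by Lemma 3, the $N$-slot lottery maximizes every summand on the right of (7), which proves the lemma. It remains to check these signs.

*Signs.* Beyond the largest support point, $a_k=0$. Otherwise, $r_k=\psi_k/\Gamma_k^+$. Put $\kappa_k=\gamma r_k/(1-\xi)$, which is nondecreasing by regularity, and $y_k=\Gamma_k^-/\Gamma_k^+$. We need $\kappa_k\ge1$ for $k>N$, and $\kappa_k\ge y_k$ for $k\le N$.

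Subtracting the recursions in (6) at $k=N$ gives
$$0\le\gamma\psi_N+(N-1)\Gamma_N^--(N-\xi)\Gamma_N^+\le\gamma\psi_N-(1-\xi)\Gamma_N^+ .$$
Thus $\kappa_N\ge1$, and regularity gives the first claim.

The second claim follows by induction from $y_1=0$. Suppose $k<N$ and $y_k\le\kappa_k$. If $\kappa_k\ge1$, then $y_{k+1}<1\le\kappa_{k+1}$. If $\kappa_k<1$, then (6) gives
$$y_{k+1}=\frac{(k-1)y_k+(\gamma-1)r_k}{k-\xi-r_k}\le\frac{(k-\xi)\kappa_k-r_k}{k-\xi-r_k}\le\kappa_k\le\kappa_{k+1}.$$
The denominator is positive because it equals $(k+1)\Gamma_{k+1}^+/\Gamma_k^+$. ∎

**Proof of Theorem 4.** For (a), apply Lemma 4 with $\gamma=c$. The zero sequence is feasible, so the optimal value is nonnegative. Ratifying is therefore a best reply.

For (b), let $T$ be the convex hull of the payoff pairs from the slot lotteries with $N\le N(c)$, under ratification. Take any nonnegative welfare weights $(\omega_P,\omega_R)$. Weighted welfare equals
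$$\omega_Rc\alpha+(\omega_P-\omega_R)\Pi_P.$$
If $\omega_P\ge\omega_R$, one slot is optimal, because it maximizes both $\alpha$ and $\Pi_P$. Otherwise, Lemma 4 applies with $\gamma=\omega_Rc/(\omega_R-\omega_P)\ge c$, and $N(\gamma)\le N(c)$.

By separation, every equilibrium payoff lies in $T-\mathbb R_+^2$. It is therefore weakly dominated by a point on an edge of $T$, which is a mixture of at most two slot lotteries. That point gives the responder at least $\Pi_R\ge0$, so she is willing to ratify.

For (c), take equilibria with $\lambda_m\to0$. Let $C_k^m$ and $D_k^m$ be as above, and let $p_k^m(B)\in C_k^m$ be the vector induced against the uninformed responder. The proposer's optimality gives
$$(1-\lambda_m)\,\mathbb E[D_k^m-p_k^m\cdot\mathbf u]\le\lambda_mk\quad\text{for }k\in\operatorname{supp}\psi.$$
Pass to a subsequence along which, for every $k$, $C_k^m$ converges in the Hausdorff metric and $p_k^m$ converges weak\* in $L^\infty(\phi^k)$.

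The limit sets $C_k$ are convex, symmetric, and nested as before. Linear inequalities survive weak\* limits, so $p_k(B)\in C_k$ almost surely. By the last display, $p_k(B)$ maximizes $p\cdot\mathbf u$ on $C_k$ almost surely. Payoffs converge to those of $(p_k)$, because $u$ and $v$ are integrable and $\mathbb E[K]<\infty$. Lemma 3 and the proof of (b) therefore apply to the limit.

Conversely, in a slot lottery with $\lambda>0$, the proposer fills the slots according to $(1-\lambda\mathbf 1_{v<0})u$. On almost every basket, his choice agrees with his choice at $\lambda=0$ once $\lambda$ is small. Payoffs converge by dominated convergence. The uninformed responder's strict preference for ratifying is thus preserved. ∎

**Log-concavity implies regularity when $\xi\ge-1$.** Below the support, $r_k=0$. On the support,
$$\frac1{r_k}=\sum_{i\ge0}\frac{\psi_{k+i}}{\psi_k}\cdot\frac{\rho_{k+i}}{(k-\xi)\rho_k}.$$
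The first factor is nonincreasing in $k$ by log-concavity. Raising $k$ by one multiplies the second factor by
$$\frac{(k+1+i)(k-\xi)}{(k+1+i-\xi)(k+1)}.$$
The denominator exceeds the numerator by $k+1+i(1+\xi)>0$. Hence $r_k$ is nondecreasing.

### A.5 Proof of Proposition 2

Let $w(u)=\mathbb E[v\mid u]$ and $h=(1-F)/F'$. Let $\bar q(b)$ and $\bar w(b)$ be the averages of $q$ and $w\circ q$ on $[0,b]$.

*Step 1: Flattening the plan.* As in Appendix A.4, $f_n(x)=n\,\mathbb E[\partial_1D_n(u(x),\mathbf u_{-1})]$. This is a nondecreasing function of $u(x)$, so $f_n$ equals $f_n^*$ evaluated at the policy's rank. There is therefore a $b_n\in(0,1]$ with $\alpha_n\bar q(b_n)=U_n$.

The function $f_n^*-(\alpha_n/b_n)\mathbf 1_{[0,b_n]}$ integrates to zero against both $1$ and $q$. It is nonpositive on an interval and nonnegative elsewhere. It thus has a nonnegative integral against every convex function of $q$, as one sees by subtracting the chord over that interval. Applying this to $-w$ shows that
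$$V_n:=\alpha_n\bar w(b_n)$$
is at least the responder's equilibrium payoff given $K=n$.

For $y\in(0,1]$, the map $\chi:q(z)\mapsto q(yz)$ is also convex. Indeed, $\chi(u)\ge u$ and $\chi'(u)=h(\chi(u))/h(u)$, so
$$(\log\chi')'(u)=\frac{h'(\chi(u))-h'(u)}{h(u)}\ge0.$$
Fix $\eta>0$ and take $y=n/k$. By (S) and (1), for $n_0$ large and $k\ge n\ge n_0$,
$$U_n\le\alpha_n\bar q(b_nn/k)\le U_k+\eta. \tag{8}$$

*Step 2: Implementing it.* Fix a small $\sigma>0$. For each support point $n\ge n_0$, set $N_n=\lceil b_nn\rceil$, and make a draw with probability $\theta_n\alpha_n$, where
$$\theta_n=1-\sigma(1-U_n)-\sigma^2(1-V_n).$$
Other submissions yield the status quo. Given ratification, the proposer chooses some $n\le k$ and marks his $N_n$ favorites. Take his choice to depend only on $\mathbf u$.

Enlarge $n_0$ so that, for every $k\geq n_0$, the following holds with probability at least $1-\eta$. For all available $n$, the averages of $u$ and $w(u)$ over his $N_n$ favorites are within $\eta$ of $\bar q(b_nn/k)$ and $\bar w(b_nn/k)$. Consider such a basket.

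If $U_k<\sqrt\eta$, then $\alpha_n\le\sqrt\eta/\bar q(1)$ for all $n\le k$. Payoffs are then negligible under both protocols.

Otherwise, option $k$ gives him at least $\theta_k(U_k-\eta)$. By (8), option $n$ gives him at most $\theta_n(U_k+2\eta)$. His choice therefore has $\theta_n\ge\theta_k-3\sqrt\eta$, that is,
$$\sigma(U_k-U_n)+\sigma^2(V_k-V_n)\le3\sqrt\eta.$$
Since $U_k\ge U_n$, it follows that
$$V_n\ge V_k-3\sqrt\eta/\sigma^2,\qquad U_k-U_n\le2\sigma+3\sqrt\eta/\sigma.$$

By (8), $\alpha_n$ times the average of $|q(zn/k)-q(z)|$ over $[0,b_n]$ is at most $U_k-U_n+\eta$. Because $w$ is uniformly continuous, $\alpha_n\bar w(b_nn/k)$ differs from $V_n$ by an error that vanishes uniformly as $\eta\to0$ and then $\sigma\to0$.

On these baskets, the proposer thus obtains at least $U_k$ and the responder at least $V_k$, up to such errors. The remaining baskets have probability at most $\eta+\Pr(K<n_0)$. For suitable $\sigma$ and $\eta$ and all large $d$, each player therefore loses at most $\varepsilon$. The responder's payoff remains nonnegative, so ratifying is a best reply. ∎
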